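\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\HF}[1]{\mathcal{H}^{#1}_{FIO}(\mathbb{R}^{n})}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Qa}{\mathcal{Q}}
\newcommand{\Ua}{\mathcal{U}}
\newcommand{\Va}{\mathcal{V}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
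\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp bounds for rough pseudodifferential operators]{Sharp bounds for rough pseudodifferential operators on Hardy spaces for Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all $r>0$, $\delta\in[0,1]$, $p\in[1,\infty]$ and $m,s,t\in\R$ for which every pseudodifferential operator with a $C^{r}_{*}S^{m}_{1,\delta}$ symbol maps $\HF{t,p}$ to $\HF{s,p}$. All endpoint cases are decided. For $\delta=1/2$, estimates without loss of derivatives are available precisely when $r>n|\frac12-\frac1p|$, whereas earlier results required $r>2(n-1)|\frac12-\frac1p|$. We also solve the same problem for multiplication operators, where the threshold is $r\geq\frac n2|\frac12-\frac1p|$.
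\end{abstract}

\maketitle

\section{Introduction}

This article determines when pseudodifferential operators whose symbols have limited spatial regularity are bounded on the Hardy spaces for Fourier integral operators (FIOs). Such operators occur as error terms in the $L^{p}$ theory of wave equations with rough coefficients. So far only sufficient conditions for their boundedness were known. We give conditions that are both necessary and sufficient.

\subsection{Setting}

For $1\leq p\leq\infty$, put
\[
d=d(p):=\Big|\frac12-\frac1p\Big|,\qquad s(p):=\frac{n-1}{2}\,d(p).
\]
The spaces $\HF{p}$ are due to Smith \cite{Smith98a} for $p=1$, and to Hassell, Portal and Rozendaal \cite{HaPoRo20} in general. They are preserved by FIOs of order zero associated with canonical graphs, and $\HF{s,p}=\lb D\rb^{-s}\HF{p}$ satisfies
\begin{equation}\label{eq:Sobolev}
W^{s+s(p),p}(\Rn)\subseteq\HF{s,p}\subseteq W^{s-s(p),p}(\Rn)
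\end{equation}
for $1<p<\infty$. Together, these facts contain the $L^{p}$ estimates of Seeger, Sogge and Stein \cite{SeSoSt91}. Hassell and Rozendaal \cite{HaRo23} used the spaces to extend those estimates to wave equations with $C^{1,1}$ coefficients. Following \cite{Smith98b}, they split off a part of the equation with a symbol in one of the classes $C^{r}_{*}S^{m}_{1,1/2}$ of Definition \ref{def:symbol}, and this part has to be controlled on $\HF{s,p}$.

Let $a\in C^{r}_{*}S^{0}_{1,1/2}$. Rozendaal \cite{Ro23} proved that $a(x,D)$ is bounded on $\HF{p}$ for $1<p<\infty$ if $r>n-1$. In \cite[Theorem 5.1]{Ro22} he improved this to
\begin{equation}\label{eq:map}
a(x,D):\HF{s+\sigma,p}\to\HF{s,p}
\end{equation}
under the conditions
\begin{equation}\label{eq:old}
\sigma\geq0,\qquad\sigma>\frac{4s(p)-r}{2},\qquad s(p)-\frac r2-\sigma<s<r-s(p).
\end{equation}
Liu, Rozendaal and Song \cite{LiRoSo25a} extended this result to $p=1$ and $p=\infty$. They also showed that multiplication by a $C^{r}_{*}(\Rn)$ function is bounded on $\HF{s,p}$ if $r>2s(p)$ and $|s|<r-s(p)$. To our knowledge these are the strongest results to date. The optimality of the condition $r>4s(p)$ for $\sigma=0$ was left open in \cite[Remark 5.3]{Ro22}.

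\subsection{Main results}

For $\delta=1/2$ and $1<p<\infty$, our main theorem reads as follows.

\begin{theorem}\label{thm:intro}
Let $r>0$, $p\in(1,\infty)$ and $s,\sigma\in\R$. Then \eqref{eq:map} holds for every $a\in C^{r}_{*}S^{0}_{1,1/2}$ if and only if
\[
\sigma\geq\max\Big(0,\frac{nd(p)-r}{2}\Big),\quad\text{with strict inequality if }r=nd(p),
\]
and
\begin{align*}
s(p)-\tfrac r2-\sigma&<s<r&&\text{and}&s&\geq3s(p)-r-2\sigma&&\text{if }p\leq2,\\
-\tfrac r2-\sigma&<s<r-s(p)&&\text{and}&s&\leq\tfrac{3r}{2}+\sigma-3s(p)&&\text{if }p\geq2.
\end{align*}
\end{theorem}

This is a special case of Theorem \ref{thm:main}, which covers all $p\in[1,\infty]$ and all the classes $C^{r}_{*}S^{m}_{1,\delta}$ with $0\leq\delta\leq1$.

Thus $\sigma=0$ is allowed, for a nonempty interval of $s$, exactly when $r>nd(p)$. Since $4s(p)=2(n-1)d(p)$, the threshold in \eqref{eq:old} is the correct one for $n=2$, and it is too large for $n\geq3$ and $p\neq2$. In every dimension, one end of the Sobolev interval in \eqref{eq:old} moves outward by $s(p)$, and for $r<nd(p)$ the loss of derivatives comes without an additional $\veps$. The conditions involving $3s(p)$ have no analogue in the classical theory. They matter only for $n\geq3$.

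For multiplication by $C^{r}_{*}(\Rn)$ functions, the sharp condition is $r\geq nd(p)/2$, with equality allowed (Corollary \ref{cor:mult}). The previous condition was $r>(n-1)d(p)$.

\subsection{Overview of the proof}

The arguments in \cite{Ro22,LiRoSo25a} interpolate the regularity of the symbol. We instead prove sharp estimates directly on $\HF{1}$, using molecules.

The exponent $n$ has a geometric explanation. A wave packet of frequency $R$ lives on a plate of diameter $R^{-1/2}$ and thickness $R^{-1}$. Multiplication by a bounded function of frequency $KR^{1/2}$, for $1\leq K\leq R^{1/2}$, spreads it over $K^{n-1}$ directions. In each of these directions, up to $K$ tilted plates meet the original one. The product therefore consists of about $K^{n}$ packets, and passing from $\ell^{2}$ to $\ell^{1}$ costs a factor $K^{n/2}$. On the other hand, the corresponding piece of a $C^{r}_{*}S^{0}_{1,1/2}$ symbol has size $K^{-r}$. To sum over the frequencies without loss, we separate the scales at which a molecule is mapped to a molecule from those at which it spreads out. This is in the spirit of the endpoint estimates for strongly singular multipliers in \cite{FeSt72}.

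Interactions between different dyadic frequencies were treated in \cite{Ro22} by means of \eqref{eq:Sobolev}. We replace this step by a sharp bilinear estimate, which rests on bounds for the local $L^{2}$ mass of elements of $\HF{p}$. Finally, necessity follows by testing on wave packets and on functions with a quadratic phase.

\subsection{Organization of this article}

Section \ref{sec:Hardy} contains the facts about $\HF{s,p}$ that we use. In Section \ref{sec:symbols} we define the symbol classes and relate them to pointwise products. The core estimates and the test functions are in Section \ref{sec:prelim}, and in Section \ref{sec:main} they are combined to prove the main theorem.

\subsection*{Notation}

The dimension is $n\geq2$, and $\Z_{+}=\{0,1,2,\ldots\}$. We write $x=(x_{1},x')$, $\lb\xi\rb=(1+|\xi|^{2})^{1/2}$, $\hat\xi=\xi/|\xi|$ and $\lb f,g\rb=\int f\bar g$. The standard basis of $\Rn$ is $e_{1},\ldots,e_{n}$, and $p'$ is the conjugate exponent of $p$. By $\Sw_{c}$ we denote the Schwartz functions with compactly supported Fourier transform. The norm of $\HF{s,p}$ is abbreviated to $\|\cdot\|_{s,p}$. Implicit constants in $\lesssim$ and $\eqsim$ never depend on frequencies, scales or the number of terms in a sum.

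\section{Hardy spaces for Fourier integral operators}\label{sec:Hardy}

\subsection{Definitions}

Choose a real radial $\psi_{0}\in C^{\infty}_{c}(\Rn)$ which equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. Set $\psi_{k}(\xi):=\psi_{0}(2^{-k}\xi)-\psi_{0}(2^{1-k}\xi)$ for $k\geq1$, and $\rho(\xi):=\psi_{0}(\xi/2)$.

We call $(\Phi_{k})_{k\geq0}\subseteq C^{\infty}_{c}(\Rn)$ a \emph{dyadic family} if $|\partial^{\alpha}\Phi_{k}|\leq C_{\alpha}2^{-k|\alpha|}$ for all $\alpha$, if $\Phi_{k}(\xi)=0$ for $|\xi|\geq2^{k+4}$, and if $\Phi_{k}(\xi)=0$ for $|\xi|\leq2^{k-4}$ when $k\geq5$. Each estimate below that involves a dyadic family depends linearly on the maximum of finitely many of the $C_{\alpha}$.

Let $\ph,\Psi\in C^{\infty}_{c}(\Rn)$ be nonnegative and radial. Here $\ph$ is supported in the unit ball and equals $1$ near zero, while $\Psi$ is supported in $\{\frac12\leq|\xi|\leq2\}$ and satisfies $\int_{0}^{\infty}\Psi(te_{1})^{2}\frac{\ud t}{t}=1$. With $c_{t}^{-2}:=\int_{S^{n-1}}\ph(t^{-1/2}(e_{1}-\nu))^{2}\ud\nu$, define
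\[
\ph_{\w}(\xi):=\int_{0}^{4}\Psi(t\xi)\,c_{t}\,\ph\Big(\frac{\hat\xi-\w}{\sqrt t}\Big)\frac{\ud t}{t}\qquad(\w\in S^{n-1}).
\]
By \cite[Remark 3.3]{Ro21}, $\ph_{\w}$ is supported where $|\xi|\geq\frac18$ and $|\hat\xi-\w|\leq2|\xi|^{-1/2}$, and
\begin{equation}\label{eq:phi}
|(\w\cdot\partial)^{j}\partial^{\alpha}\ph_{\w}(\xi)|\lesssim|\xi|^{\frac{n-1}{4}-j-\frac{|\alpha|}{2}},\qquad\int_{S^{n-1}}\ph_{\w}(\xi)\ud\w\gtrsim|\xi|^{-\frac{n-1}{4}},
\end{equation}
the latter for $|\xi|\geq\frac12$. Let $\HT^{p}$ be $L^{p}(\Rn)$ if $1<p<\infty$, and the local Hardy space if $p=1$.

\begin{definition}
For $1\leq p<\infty$, $\HF{p}$ is the space of $f\in\Sw'(\Rn)$ with
\[
\|f\|_{0,p}:=\|\rho(D)f\|_{L^{p}}+\Big(\int_{S^{n-1}}\|\ph_{\w}(D)f\|_{\HT^{p}}^{p}\ud\w\Big)^{1/p}<\infty,
\]
and $\HF{\infty}$ is the dual of $\HF{1}$. For $s\in\R$, set $\|f\|_{s,p}:=\|\lb D\rb^{s}f\|_{0,p}$.
\end{definition}

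This agrees with the definition in \cite{HaPoRo20}, by \cite{Ro21,FaLiRoSo23}.

\subsection{Properties}

The following facts come from \cite[Sections 6 and 7]{HaPoRo20} (see also \cite[Section 2]{Ro22}). The spaces $\HF{p}$ form a complex interpolation scale, and $\HF{2}=L^{2}(\Rn)$. For $p<\infty$, the space $\Sw_{c}$ is dense in $\HF{s,p}$, and the dual of $\HF{s,p}$ is $\HF{-s,p'}$. Operators with symbols in a bounded subset of $S^{0}_{1,0}$ are uniformly bounded on $\HF{s,p}$. The embeddings \eqref{eq:Sobolev} extend to $p=1$ and $p=\infty$, with $\HT^{1}$ and $\mathrm{bmo}$ in place of $L^{p}$. In particular, $\|f\|_{s,p}\eqsim\|f\|_{L^{p}}$ if $\wh f$ is supported in a fixed ball.

For $k\geq0$, let $\Theta_{k}\subseteq S^{n-1}$ be a maximal $2^{-k/2}$-separated set, so that $\#\Theta_{k}\eqsim2^{k(n-1)/2}$. Let $(\chi_{\nu})_{\nu\in\Theta_{k}}$ be the usual partition of unity on $\Rn\setminus\{0\}$ (see \cite[Section IX.4]{Stein93}). Each $\chi_{\nu}$ is homogeneous of degree zero, is supported where $|\hat\xi-\nu|\leq2^{1-k/2}$, and satisfies
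\begin{equation}\label{eq:chi}
|(\nu\cdot\partial)^{j}\partial^{\alpha}\chi_{\nu}(\xi)|\lesssim2^{-kj-k|\alpha|/2}\qquad(|\xi|\eqsim2^{k}).
\end{equation}
If $\wh f$ is supported in $\{2^{k-4}\leq|\xi|\leq2^{k+4}\}$, then for $1\leq p\leq\infty$ one has
\begin{equation}\label{eq:discrete}
\|f\|_{s,p}\eqsim2^{k(s+\frac{n-1}{2}(\frac12-\frac1p))}\Big(\sum_{\nu\in\Theta_{k}}\|\chi_{\nu}(D)f\|_{L^{p}}^{p}\Big)^{1/p},
\end{equation}
with a maximum for $p=\infty$. This is \cite[Proposition 4.1]{Ro22b}; the width of the annulus only affects the constants.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item\label{it:Besov} If $1\leq p\leq2$, $q=p'$ and $(\Phi_{k})$ is a dyadic family, then
\begin{gather*}
\|f\|_{0,p}\lesssim\big\|(\|\psi_{k}(D)f\|_{0,p})_{k}\big\|_{\ell^{p}},\\
\big\|(\|\Phi_{k}(D)g\|_{0,q})_{k}\big\|_{\ell^{q}}\lesssim\|g\|_{0,q}\lesssim\big\|(\|\psi_{k}(D)g\|_{0,q})_{k}\big\|_{\ell^{2}}.
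\end{gather*}
\item\label{it:norming} If $1\leq p\leq\infty$ and $f\in\Sw'(\Rn)$ satisfies $|\lb f,g\rb|\leq\|g\|_{-s,p'}$ for all $g\in\Sw_{c}$, then $\|f\|_{s,p}\lesssim1$.
\item\label{it:retract} There exist a measure space $X$ and bounded linear maps $\Ua:\HF{p}\to L^{p}(X)$, for $1\leq p<\infty$, and $\Va:L^{p}(X)\to\HF{p}$, for $1<p\leq\infty$, which do not depend on $p$ and satisfy $\Va\Ua=I$ for $1<p<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{it:Besov}, apply the embeddings $B^{0}_{p,p}\subseteq\HT^{p}\subseteq B^{0}_{p,2}$ (see \cite{Triebel}) to $\ph_{\w}(D)f$, integrate over $\w$ and use Minkowski's inequality. This gives the first line, as well as $\|(\|\psi_{k}(D)f\|_{0,p})_{k}\|_{\ell^{2}}\lesssim\|f\|_{0,p}$. The second line follows by duality.

Part \eqref{it:norming} follows from density and duality if $p>1$. For $p=1$, put $P_{J}:=\psi_{0}(2^{-J}D)$. The assumption implies $P_{J}f\in L^{1}$. Take $\theta\in\Sw_{c}$ with $\theta(0)=1$. For $g\in\HF{-s,\infty}$, the functions $P_{J}(\theta(\veps\,\cdot)P_{J+1}g)\in\Sw_{c}$ have norm $\lesssim\|g\|_{-s,\infty}$, and their pairings with $f$ tend to $\lb P_{J}f,g\rb$ as $\veps\to0$. So $\|P_{J}f\|_{s,1}\lesssim1$, and Fatou's lemma applies.

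For \eqref{it:retract}, let $X$ be the disjoint union of $\Rn$ and $\Rn\times S^{n-1}$, and $\Ua f:=(\rho(D)f,(\ph_{\w}(D)f)_{\w})$. Then $\Ua^{*}\Ua$ is the Fourier multiplier with radial symbol $\rho^{2}+\int\ph_{\w}^{2}\ud\w$. By \eqref{eq:phi} and the Cauchy--Schwarz inequality, this is a symbol of order zero which is bounded from below. Take $\Va:=(\Ua^{*}\Ua)^{-1}\Ua^{*}$.
\end{proof}

Fix a large integer $N=N(n)$. For $\nu\in S^{n-1}$ and $h,\la>0$, set
\[
W^{\nu}_{h,\la}(x):=\Big(1+\frac{|\nu\cdot x|}{h}+\frac{|x|}{\la}\Big)^{N}.
\]
A \emph{molecule} of scale $\tau>0$ centered at $(y,\nu)$ is an $f\in L^{2}(\Rn)$ such that
\[
\supp(\wh f\,)\subseteq\{|\xi|\geq\tau^{-1},\ |\hat\xi-\nu|\leq\sqrt\tau\},\qquad\|W^{\nu}_{\tau,\sqrt\tau}(\cdot-y)f\|_{L^{2}}\leq\tau^{-n/2}.
\]
The next result is the molecular decomposition from \cite[Section 8]{HaPoRo20}, which goes back to \cite{Smith98a} (see also \cite{LiRoSo25b}). The weight used there is a power of $1+\tau^{-1}(|\nu\cdot x|+|x|^{2})$. This makes no difference, because the exponent can be taken arbitrarily large.

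\begin{proposition}\label{prop:mol}
For each $\tau_{1}>0$, the molecules of scale at most $\tau_{1}$ form a bounded subset of $\HF{1}$. Moreover, there is a $\tau_{0}>0$ such that each $f\in\HF{1}$ can be written as $f=f_{0}+\sum_{i\geq1}c_{i}f_{i}$, where $\supp(\wh{f_{0}})\subseteq\{|\xi|\leq2\}$, the $f_{i}$ with $i\geq1$ are molecules of scale at most $\tau_{0}$, and $\|f_{0}\|_{L^{1}}+\sum_{i}|c_{i}|\lesssim\|f\|_{0,1}$.
\end{proposition}

We record some elementary facts about the weights $W=W^{\nu}_{h,\la}$. First,
\begin{equation}\label{eq:CS}
\|f\|_{L^{1}}\lesssim(h\la^{n-1})^{1/2}\|Wf\|_{L^{2}}.
\end{equation}
Say that a multiplier $\Xi$ is \emph{adapted} to $W$ if $|(\nu\cdot\partial)^{j}\partial^{\alpha}\Xi|\lesssim h^{j}\la^{|\alpha|}$ for $j+|\alpha|\leq N$. In that case, Plancherel's theorem and the Leibniz rule give
\begin{equation}\label{eq:Plancherel}
\|W\Xi(D)f\|_{L^{2}}^{2}\lesssim\sum_{j+|\alpha|\leq N}h^{-2j}\la^{-2|\alpha|}\int_{\supp(\Xi)}|(\nu\cdot\partial)^{j}\partial^{\alpha}\wh f\,|^{2}.
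\end{equation}
For the same reasons, if the $\Xi_{i}$ are uniformly adapted to $W$ and their supports have bounded overlap, then
\begin{equation}\label{eq:orth}
\sum_{i}\|W\Xi_{i}(D)f\|_{L^{2}}^{2}\lesssim\|Wf\|_{L^{2}}^{2},\qquad\Big\|W\sum_{i}\Xi_{i}(D)f_{i}\Big\|_{L^{2}}^{2}\lesssim\sum_{i}\|Wf_{i}\|_{L^{2}}^{2}.
\end{equation}

\section{Rough symbols}\label{sec:symbols}

\subsection{Symbol classes}

For $r>0$, the Zygmund space $C^{r}_{*}(\Rn)$ and the Besov space $B^{-r}_{1,1}(\Rn)$ are given by the norms
\[
\|b\|_{C^{r}_{*}}:=\sup_{j\geq0}2^{jr}\|\psi_{j}(D)b\|_{L^{\infty}},\qquad\|H\|_{B^{-r}_{1,1}}:=\sum_{j\geq0}2^{-jr}\|\psi_{j}(D)H\|_{L^{1}}.
\]

\begin{definition}\label{def:symbol}
Let $r>0$, $m\in\R$ and $\delta\in[0,1]$. A function $a:\R^{2n}\to\C$, smooth in its second variable, belongs to $C^{r}_{*}S^{m}_{1,\delta}$ if for each multi-index $\alpha$ one has
\[
\|\partial_{\eta}^{\alpha}a(\cdot,\eta)\|_{L^{\infty}}\lesssim\lb\eta\rb^{m-|\alpha|},\qquad\|\partial_{\eta}^{\alpha}a(\cdot,\eta)\|_{C^{r}_{*}}\lesssim\lb\eta\rb^{m-|\alpha|+\delta r}.
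\]
\end{definition}

For $f\in\Sw(\Rn)$, let $a(x,D)f(x):=(2\pi)^{-n}\int e^{ix\cdot\eta}a(x,\eta)\wh f(\eta)\ud\eta$. We write $a(x,D):\HF{t,p}\to\HF{s,p}$ if $\|a(x,D)f\|_{s,p}\lesssim\|f\|_{t,p}$ for all $f\in\Sw(\Rn)$. By Lemma \ref{lem:basic}\,\eqref{it:norming}, this is equivalent to
\begin{equation}\label{eq:form}
|\lb a(x,D)f,g\rb|\lesssim\|f\|_{t,p}\|g\|_{-s,p'}\qquad(f,g\in\Sw_{c}).
\end{equation}
For $p<\infty$ the operator then extends by density. For $p=\infty$, the same lemma shows that the adjoint maps $\HF{-s,1}$ to $\HF{-t,1}$, so that $a(x,D)$ has a weak-star continuous extension to all of $\HF{t,\infty}$.

\subsection{Reduction to products}

The first lemma is the decomposition of Coifman and Meyer \cite{CoMe78}, which was also the starting point in \cite{Ro23}.

\begin{lemma}\label{lem:CM}
Each $a\in C^{r}_{*}S^{0}_{1,\delta}$ can be written as
\[
a(x,\eta)=\sum_{z\in\Z^{n}}\sum_{k\geq0}b_{k,z}(x)e^{i2^{-k}z\cdot\eta}\psi_{k}(\eta),
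\]
where $\|b_{k,z}\|_{L^{\infty}}+2^{-k\delta r}\|b_{k,z}\|_{C^{r}_{*}}\lesssim_{M}\lb z\rb^{-M}$ for every $M\geq0$.
\end{lemma}

\begin{proof}
Let $\wt\psi$ be a smooth cutoff which equals $1$ on $\supp(\psi_{k}(2^{k}\cdot))$ and is supported in $\{\frac14\leq|\eta|\leq3\}$, or in $\{|\eta|\leq3\}$ if $k=0$. Expand $a(x,2^{k}\eta)\wt\psi(\eta)$ in a Fourier series on $[-\pi,\pi]^{n}$, and estimate the coefficients by integrating by parts.
\end{proof}

The second lemma goes in the opposite direction. Call $f,g\in\Sw_{c}$ \emph{separated} if $|\xi-\eta|\geq2^{-8}\max(\lb\xi\rb,\lb\eta\rb)^{\delta}$ for all $\xi\in\supp(\wh f\,)$ and $\eta\in\supp(\wh g)$.

\begin{lemma}\label{lem:test}
Suppose that $a(x,D):\HF{s+\sigma,p}\to\HF{s,p}$ for all $a\in C^{r}_{*}S^{0}_{1,\delta}$ or, if $\delta=0$, just for all $a\in C^{r}_{*}(\Rn)$. Then, for all separated $f$ and $g$,
\[
\|f\bar g\|_{B^{-r}_{1,1}}\lesssim\|f\|_{s+\sigma-\delta r,p}\|g\|_{-s,p'}.
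\]
\end{lemma}

\begin{proof}
Let $b\in C^{r}_{*}(\Rn)$. If $\delta=0$, set $a:=b$. Otherwise set
\[
a(x,\eta):=\lb\eta\rb^{\delta r}\sum_{k\geq0}\psi_{k}(\eta)\big((1-\psi_{0})(2^{10-\delta k}D)b\big)(x).
\]
The last factor is $O(2^{-k\delta r})$ in $L^{\infty}$ and $O(1)$ in $C^{r}_{*}$, so $a\in C^{r}_{*}S^{0}_{1,\delta}$. If $f$ and $g$ are separated, then $\lb a(x,D)\lb D\rb^{-\delta r}f,g\rb=\int bf\bar g$. Hence
\[
\Big|\int bf\bar g\Big|\leq C_{b}\|f\|_{s+\sigma-\delta r,p}\|g\|_{-s,p'}.
\]
By the uniform boundedness principle we may take $C_{b}\lesssim\|b\|_{C^{r}_{*}}$. Now choose $b=\sum_{j}2^{-jr}\psi_{j}(D)\veps_{j}$, where $|\veps_{j}|\leq1$ and $\veps_{j}\psi_{j}(D)(f\bar g)=|\psi_{j}(D)(f\bar g)|$.
\end{proof}

\section{Preliminary results}\label{sec:prelim}

\subsection{Interactions at comparable frequencies}

\begin{proposition}\label{prop:para}
Let $1\leq p\leq\infty$, and let $(\Phi_{k})$ and $(\wt\Phi_{k})$ be dyadic families. For $k\geq5$, let $K_{k}\geq1$ and let $b_{k}$ satisfy $\|b_{k}\|_{L^{\infty}}\leq1$ and $\supp(\wh{b_{k}})\subseteq\{|\xi|\leq K_{k}2^{k/2}\}$, with only finitely many $b_{k}$ nonzero. Then
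\[
Tf:=\sum_{k\geq5}K_{k}^{-nd(p)}\,\wt\Phi_{k}(D)\big(b_{k}\Phi_{k}(D)f\big)
\]
satisfies $\|Tf\|_{0,p}\lesssim\|f\|_{0,p}$, with a constant independent of $(K_{k})$ and $(b_{k})$.
\end{proposition}

\begin{proof}
For $p=2$ this is almost orthogonality. The adjoint of $T$ has the same form as $T$. So, by duality and by interpolation of the analytic family with coefficients $K_{k}^{-nz/2}$, it suffices to treat $p=1$.

The operator $T$ is continuous on $\Sw'(\Rn)$ and annihilates the term $f_{0}$ in Proposition \ref{prop:mol}. Hence we only need to show that $\|Tf\|_{0,1}\lesssim1$ if $f$ is a molecule of scale $\tau\leq\tau_{0}$. After a translation, its center is $(0,\w)$. Set
\[
g_{k}:=\wt\Phi_{k}(D)(b_{k}\Phi_{k}(D)f),\qquad\kappa_{k}:=K_{k}(2^{k}\tau)^{-1/2}.
\]
Only those $k$ with $2^{k+4}\tau\geq1$ contribute. For these, $\Phi_{k}$ and $\wt\Phi_{k}$ are adapted to $W^{\w}_{\tau,\sqrt\tau}$. Moreover, on $\supp(\wh{g_{k}})$ one has
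\begin{equation}\label{eq:cone}
|\xi|\eqsim2^{k},\qquad|\hat\xi-\w|\lesssim\sqrt\tau+K_{k}2^{-k/2}=(1+\kappa_{k})\sqrt\tau.
\end{equation}

First consider $g:=\sum_{\kappa_{k}\leq1}K_{k}^{-n/2}g_{k}$. Both parts of \eqref{eq:orth} together give $\|W^{\w}_{\tau,\sqrt\tau}g\|_{L^{2}}\lesssim\tau^{-n/2}$. By \eqref{eq:cone}, $g$ is a bounded multiple of a molecule of scale $C\tau$. So $\|g\|_{0,1}\lesssim1$.

Next, suppose that $\kappa_{k}>1$, and set $W:=W^{\w}_{\kappa_{k}\tau,\sqrt\tau}\leq W^{\w}_{\tau,\sqrt\tau}$. By \eqref{eq:cone}, $\chi_{\nu}(D)g_{k}$ vanishes unless $|\nu-\w|\lesssim\kappa_{k}\sqrt\tau$, which leaves $O(K_{k}^{n-1})$ elements $\nu\in\Theta_{k}$. For these $\nu$, the multiplier $\chi_{\nu}\wt\Phi_{k}$ is adapted to $W$. Indeed, by \eqref{eq:chi}, each derivative gains $2^{-k/2}\lesssim\sqrt\tau$, and each derivative in the direction $\w=\nu+(\w-\nu)$ gains
\[
2^{-k}+2^{-k/2}|\w-\nu|\lesssim\kappa_{k}\tau.
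\]
Thus \eqref{eq:orth} gives $\sum_{\nu}\|W\chi_{\nu}(D)g_{k}\|_{L^{2}}^{2}\lesssim\tau^{-n}$. By \eqref{eq:discrete}, \eqref{eq:CS} and the Cauchy--Schwarz inequality,
\[
\|g_{k}\|_{0,1}\lesssim2^{-k\frac{n-1}{4}}K_{k}^{\frac{n-1}{2}}\big(\kappa_{k}\tau^{\frac{n+1}{2}}\big)^{1/2}\tau^{-n/2}=\kappa_{k}^{n/2}.
\]
Therefore $K_{k}^{-n/2}\|g_{k}\|_{0,1}\lesssim(2^{k}\tau)^{-n/4}$, and this is summable over $2^{k+4}\tau\geq1$.
\end{proof}

\subsection{Local estimates}

For the rest of this section, let $1\leq p\leq2$ and $q:=p'$, so that $d=\frac1p-\frac12=\frac12-\frac1q$. We fix two dyadic families and write $f_{k}:=\Phi_{k}(D)f$ and $g_{l}:=\wt\Phi_{l}(D)g$.

Let $\Qa_{k}$ be the set of dyadic cubes of side length $\la_{k}:=2^{-\lceil k/2\rceil}$, and set $w_{h}(x):=h^{-n}(1+|x|/h)^{-2n-2}$. For $Q\in\Qa_{k}$, $h\in2^{\Z}$ with $h\leq\la_{k}$, and $1\leq t\leq\infty$, put
\[
A_{t}(k,h,Q):=2^{-ks(p)}V^{\frac1p-\frac1t}\big\|w_{h}*|f_{k}|\big\|_{L^{t}(Q)},\qquad V:=h\la_{k}^{n-1}.
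\]
Here $V$ is the volume of a plate of thickness $h$ across $Q$. The second part of the next lemma is an analogue of Jawerth's embedding \cite{Jawerth}, and is needed for only one endpoint.

\begin{lemma}\label{lem:F}
If $p\leq t<q$, or if $p=t=2$, then
\begin{equation}\label{eq:Fsup}
\sum_{k\geq0}\sum_{Q\in\Qa_{k}}\sup_{h}A_{t}(k,h,Q)^{p}\lesssim\|f\|_{0,p}^{p}.
\end{equation}
If $1<p<t<q$, then the supremum over $h$ may be replaced by a sum.
\end{lemma}

\begin{proof}
For $p=t=2$, use the Hardy--Littlewood maximal inequality.

Let $p=1$. Since $w_{h}*\ind_{Q}(y)\lesssim(1+\mathrm{dist}(y,Q)/\la_{k})^{-n-1}$ for $h\leq\la_{k}$, we have
\begin{equation}\label{eq:t1}
\sum_{Q\in\Qa_{k}}\sup_{h}A_{1}(k,h,Q)\lesssim2^{-k\frac{n-1}{4}}\|f_{k}\|_{L^{1}}.
\end{equation}
We claim that also
\begin{equation}\label{eq:tinfty}
\sum_{Q\in\Qa_{k}}\sup_{h}A_{\infty}(k,h,Q)\lesssim\|f\|_{0,1}.
\end{equation}
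To see this, set $\Omega_{\nu}(y):=2^{k(n+1)/2}(1+2^{k}|\nu\cdot y|+2^{k/2}|y|)^{-2n-2}$. For $k\geq5$, the Fourier support of $\chi_{\nu}(D)f_{k}$ implies that $|f_{k}|\lesssim\sum_{\nu\in\Theta_{k}}\Omega_{\nu}*|\chi_{\nu}(D)f_{k}|$. For $h\leq\la_{k}$,
\[
(1+2^{k/2}|x|)^{n+1}\,w_{h}*\Omega_{\nu}(x)\lesssim\int_{\Rn}\frac{h^{-n}\,2^{k(n+1)/2}\,\ud y}{(1+|x-y|/h)^{n+1}(1+2^{k}|\nu\cdot y|)^{n+1}}\lesssim\frac1V,
\]
where one integrates over the hyperplanes orthogonal to $\nu$ first. So the left-hand side of \eqref{eq:tinfty} is $\lesssim2^{-k(n-1)/4}\sum_{\nu}\|\chi_{\nu}(D)f_{k}\|_{L^{1}}$, and \eqref{eq:discrete} proves the claim. For $k\leq4$, argue in the same way with $|f_{k}|\lesssim\Omega_{e_{1}}*|f_{k}|$.

If $f$ is a molecule of scale $\tau\leq\tau_{0}$, then $f_{k}=0$ unless $2^{k+4}\tau\geq1$, and $\|f_{k}\|_{L^{1}}\lesssim\tau^{-(n-1)/4}$ by \eqref{eq:CS}. Since $A_{t}\leq A_{1}^{1/t}A_{\infty}^{1-1/t}$, we obtain from \eqref{eq:t1} and \eqref{eq:tinfty} that
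\[
\sum_{Q\in\Qa_{k}}\sup_{h}A_{t}(k,h,Q)\lesssim(2^{k}\tau)^{-\frac{n-1}{4t}}.
\]
This is summable in $k$ if $t<\infty$. The low-frequency term in Proposition \ref{prop:mol} contributes only for $k\leq4$. Hence \eqref{eq:Fsup} holds for $p=1$.

Now let $1<p<2$ and $p\leq t<q$. There is a $t_{0}\in[1,\infty)$ with $\frac1t=\frac{2d}{t_{0}}+\frac{1-2d}{2}$. Fix finitely many pairs $(k,Q)$, scales $h=h(k,Q)$, and measurable functions $\veps_{k}$ with $|\veps_{k}|\leq1$. By the cases already treated, the linear maps
\[
f\mapsto\Big(\big(2^{-k\frac{n-1}{4}}V^{1-\frac{1}{t_{0}}}\big)^{z}\,\ind_{Q}\,w_{h}*(\veps_{k}f_{k})\Big)_{k,Q}
\]
are uniformly bounded from $L^{2}$ to $\ell^{2}(L^{2})$ for $\Real z=0$, and from $\HF{1}$ to $\ell^{1}(L^{t_{0}})$ for $\Real z=1$. Interpolation at $z=2d$ yields \eqref{eq:Fsup}, since we may choose $\veps_{k}$ with $\veps_{k}f_{k}=|f_{k}|$.

For the last statement, fix $t$. Give the triple $(k,h,Q)$ the mass $\mu:=2^{-k(n-1)/2}V$, and set
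\[
Sf(k,h,Q):=2^{k\frac{n-1}{4}}V^{-1/t}\big\|w_{h}*|f_{k}|\big\|_{L^{t}(Q)}.
\]
Neither $\mu$ nor the sublinear map $S$ depends on $p$, and $A_{t}^{p}=(Sf)^{p}\mu$. For fixed $k$ and $Q$ the masses form a geometric sequence in $h$, so
\[
y^{p}\mu(\{h:Sf(k,h,Q)>y\})\leq2\sup_{h}A_{t}(k,h,Q)^{p}\qquad(y>0).
\]
By \eqref{eq:Fsup} and Lemma \ref{lem:basic}\,\eqref{it:retract}, $S\Va$ is of weak type $(\tilde p,\tilde p)$ for all $\tilde p$ near $p$. The Marcinkiewicz theorem shows that it is of strong type $(p,p)$. Finally, $Sf=S\Va\Ua f$.
\end{proof}

For a dyadic cube $Q$ with side length $\ell(Q)\in[2^{-l},2^{-l/2}]$, let $Z_{l}(Q):=\ell(Q)2^{-l(n-1)/2}$. Define
\[
\Ma_{l}(x):=\max_{Q\ni x}Z_{l}(Q)^{-1/2}\|g_{l}\|_{L^{2}(Q)},
\]
where the maximum is over all such cubes. Set $\Gamma_{l}:=(\int\Ma_{l}^{q-2}|g_{l}|^{2})^{1/q}$ if $q<\infty$, and $\Gamma_{l}:=\|\Ma_{l}\|_{L^{\infty}}$ if $q=\infty$. It is immediate that, for each $\la\in2^{\Z}\cap[2^{-l},2^{-l/2}]$,
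\begin{equation}\label{eq:amalgam}
\Big(\sum_{\ell(Q)=\la}\|g_{l}\|_{L^{2}(Q)}^{q}\Big)^{1/q}\leq\big(\la2^{-l\frac{n-1}{2}}\big)^{d}\,\Gamma_{l}.
\end{equation}

\begin{lemma}\label{lem:G}
One has $\|(\Gamma_{l})_{l}\|_{\ell^{q}}\lesssim\|g\|_{0,q}$.
\end{lemma}

\begin{proof}
The case $q=2$ is clear. For $q=\infty$, by duality it suffices to show that
\[
\big\|\wt\Phi_{l}(D)^{*}H\big\|_{0,1}\lesssim Z_{l}(Q)^{1/2}\|H\|_{L^{2}}
\]
if $H$ is supported in $Q$. This is trivial for $l\leq4$. For $l\geq5$, translate so that $0\in Q$. For $\nu\in\Theta_{l}$, let $\Xi_{\nu}$ be the symbol of $\chi_{\nu}(D)\wt\Phi_{l}(D)^{*}$. It is adapted to $W_{\nu}:=W^{\nu}_{\ell(Q),2^{-l/2}}$, by \eqref{eq:chi}. Since $2^{l/2}\leq\ell(Q)^{-1}$ and the supports of the $\Xi_{\nu}$ have bounded overlap, \eqref{eq:Plancherel} gives
\[
\sum_{\nu}\|W_{\nu}\Xi_{\nu}(D)H\|_{L^{2}}^{2}\lesssim\sum_{|\alpha|\leq N}\ell(Q)^{-2|\alpha|}\|\partial^{\alpha}\wh H\|_{L^{2}}^{2}\lesssim\|H\|_{L^{2}}^{2}.
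\]
The required bound now follows from \eqref{eq:discrete}, \eqref{eq:CS} and the Cauchy--Schwarz inequality in $\nu$.

Let $2<q<\infty$, $G:=\Ua g$ and $y>0$. Write $g=g'+g''$ with $g':=\Va(G\ind_{|G|\leq cy})$, for a small constant $c$. By the case $q=\infty$, we have $\|g'_{l}\|_{L^{2}(Q)}\leq\frac y2Z_{l}(Q)^{1/2}$ for all $l$ and $Q$. The set $\{\Ma_{l}>y\}$ is a disjoint union of cubes $Q$ with $\|g_{l}\|_{L^{2}(Q)}>yZ_{l}(Q)^{1/2}$, and on each of these $\|g_{l}\|_{L^{2}(Q)}\leq2\|g''_{l}\|_{L^{2}(Q)}$. Therefore
\[
\sum_{l}\int_{\{\Ma_{l}>y\}}|g_{l}|^{2}\lesssim\|g''\|_{L^{2}}^{2}\lesssim\int_{\{|G|>cy\}}|G|^{2}.
\]
Multiply by $y^{q-3}$ and integrate over $y>0$.
\end{proof}

\subsection{A bilinear estimate}

Given $r>0$ and $u,v\in\R$, set
\begin{equation}\label{eq:E}
\begin{aligned}
E_{1}&:=u+r-s(p),&E_{2}&:=2(u+r)+v-3s(p),\\
E_{3}&:=u+v+r-\tfrac{nd}{2},&E_{4}&:=v+r.
\end{aligned}
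\end{equation}
Note that
\begin{equation}\label{eq:Erel}
E_{2}=E_{1}+E_{3}-\tfrac{n-2}{2}d.
\end{equation}

\begin{proposition}\label{prop:bilinear}
Suppose that $E_{1},E_{2},E_{3}\geq0$ and $E_{4}>0$. If $p>1$, suppose also that $E_{1}>0$. If $p=1$, suppose also that $E_{1}+E_{2}>0$ and $E_{2}+E_{3}>0$. Then
\[
\sum_{k,l\geq0}2^{-ku-lv-r\max(k,l)}\|f_{k}g_{l}\|_{L^{1}}\lesssim\|f\|_{0,p}\|g\|_{0,q}.
\]
\end{proposition}

\begin{proof}
Set $F_{k}^{p}:=\sum_{Q\in\Qa_{k}}\sup_{h}(A_{2}^{p}+A_{p}^{p})(k,h,Q)$ and $G_{l}:=\Gamma_{l}+\|g_{l}\|_{0,q}$. By Lemmas \ref{lem:F}, \ref{lem:G} and \ref{lem:basic}, we have $\|F\|_{\ell^{p}}\lesssim\|f\|_{0,p}$ and $\|G\|_{\ell^{q}}\lesssim\|g\|_{0,q}$.

\emph{Step 1: single terms.} We show that $\|f_{k}g_{l}\|_{L^{1}}\lesssim2^{\Delta(k,l)}F_{k}G_{l}$, where
\[
\Delta(k,l):=\begin{cases}
(k+l)s(p)&\text{if }l\leq k/2,\\
ks(p)+\frac d2\big((n-2)k+(3-n)l\big)&\text{if }k/2\leq l\leq k,\\
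\frac{nd}{2}k&\text{if }l\geq k.
\end{cases}
\]
We use that $|f_{k}|\lesssim w_{2^{-k}}*|f_{k}|$ and $|g_{l}|\lesssim w_{2^{-l}}*|g_{l}|$.

If $l\leq k/2$, apply H\"older's inequality. One has $\|f_{k}\|_{L^{p}}\lesssim2^{ks(p)}F_{k}$ by the definition of $A_{p}$, and $\|g_{l}\|_{L^{q}}\lesssim2^{ls(p)}G_{l}$ by \eqref{eq:Sobolev}.

If $k/2\leq l\leq k$, let $h:=2^{-l}$, $V:=h\la_{k}^{n-1}$ and $Z:=\la_{k}2^{-l(n-1)/2}$. Note that $2^{-l}\leq\la_{k}\leq2^{-l/2}$. By the symmetry of $w_{h}$ and by \eqref{eq:amalgam},
\begin{equation}\label{eq:middle}
\|f_{k}g_{l}\|_{L^{1}}\lesssim\sum_{Q\in\Qa_{k}}\int_{Q}(w_{h}*|f_{k}|)|g_{l}|\leq2^{ks(p)}V^{-d}F_{k}\,Z^{d}G_{l},
\end{equation}
and $2^{ks(p)}(Z/V)^{d}\eqsim2^{\Delta(k,l)}$.

If $l\geq k$, then each $Q\in\Qa_{k}$ consists of $(\la_{k}/\la_{l})^{n}$ cubes from $\Qa_{l}$. So H\"older's inequality and \eqref{eq:amalgam}, with $\la=\la_{l}$, give $(\sum_{Q\in\Qa_{k}}\|g_{l}\|_{L^{2}(Q)}^{q})^{1/q}\lesssim\la_{k}^{nd}G_{l}$. Taking $h=2^{-k}$, we obtain
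\[
\|f_{k}g_{l}\|_{L^{1}}\lesssim2^{ks(p)}(2^{-k}\la_{k}^{n-1})^{-d}F_{k}\,\la_{k}^{nd}G_{l}\eqsim2^{\frac{nd}{2}k}F_{k}G_{l}.
\]

\emph{Step 2: summation.} Let $z_{1}:=(1,0)$, $z_{2}:=(2,1)$, $z_{3}:=(1,1)$ and $z_{4}:=(0,1)$. Every $(k,l)\in\Z_{+}^{2}$ has the form $iz_{j}+i'z_{j+1}$ with $j\in\{1,2,3\}$ and $i,i'\in\Z_{+}$, and then
\[
ku+lv+r\max(k,l)-\Delta(k,l)=iE_{j}+i'E_{j+1}.
\]
So for each $j$ we have to bound $\sum_{i,i'}2^{-iE_{j}-i'E_{j+1}}F_{k}G_{l}$. This is trivial if both exponents are positive. If exactly one of them vanishes, first sum in the direction of the corresponding vector. If that vector is $z_{2}$ or $z_{3}$, then $k$ and $l$ both increase strictly, and H\"older's inequality bounds the inner sum by $\|F\|_{\ell^{p}}\|G\|_{\ell^{q}}$. If it is $z_{1}$, then $p=1$ and the same bound holds. The outer sum is geometric.

Both exponents can vanish only if $j=2$ and $p>1$. In that case $E_{1}>0$ and \eqref{eq:Erel} force $n\geq3$ and $p<2$.

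\emph{Step 3: the case $E_{2}=E_{3}=0$.} It remains to prove that, for $n\geq3$ and $1<p<2$,
\begin{equation}\label{eq:corner}
\sum_{k/2\leq l\leq k}2^{-\Delta(k,l)}\|f_{k}g_{l}\|_{L^{1}}\lesssim\|f\|_{0,p}\|g\|_{0,q}.
\end{equation}
Fix $0<\veps<2-p$, so that also $\veps<q-2$, and let $t_{\pm}\in(p,q)$ be conjugate to $2\pm\veps$. Fix $k$, $l$ and $Q\in\Qa_{k}$, let $h,V,Z$ be as in \eqref{eq:middle}, and put $A:=\max_{\pm}A_{t_{\pm}}(k,h,Q)$. On $Q$, write
\[
w_{h}*|f_{k}|=2^{ks(p)}V^{-1/p}A\,\theta,
\]
where $\theta\geq0$ and $\|\theta\|_{L^{t}(Q)}\leq V^{1/t}$ for $t\in\{t_{+},2,t_{-}\}$. Set
\[
\kappa:=\frac1V\int_{Q}\theta|g_{l}|,\qquad\beta:=(V/Z)^{1/2}\kappa.
\]
Then $2^{-\Delta(k,l)}\int_{Q}(w_{h}*|f_{k}|)|g_{l}|\eqsim AZ^{1/q}\beta$. The last part of Lemma \ref{lem:F} shows that $\sum_{k,l,Q}A^{p}\lesssim\|f\|_{0,p}^{p}$. So \eqref{eq:corner} will follow once we know that
\begin{equation}\label{eq:corner2}
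\sum_{k,l,Q}Z\beta^{q}\lesssim\|g\|_{0,q}^{q}.
\end{equation}

We may assume $\kappa>0$. The Cauchy--Schwarz inequality gives $\beta\leq Z^{-1/2}\|g_{l}\|_{L^{2}(Q)}$, so $\beta\leq\Ma_{l}$ on $Q$. Moreover,
\[
V\kappa\leq V^{1/t_{+}}\|g_{l}\ind_{|g_{l}|\leq\kappa}\|_{L^{2+\veps}(Q)}+V^{1/t_{-}}\|g_{l}\ind_{|g_{l}|>\kappa}\|_{L^{2-\veps}(Q)}.
\]
One of the two terms on the right is at least $V\kappa/2$. In either case,
\[
V\kappa^{2}\lesssim\int_{Q}|g_{l}|^{2}\min\Big(\frac{|g_{l}|}{\kappa},\frac{\kappa}{|g_{l}|}\Big)^{\veps}.
\]
Put $y_{k,l}:=(V/Z)^{1/2}|g_{l}|$, so that $|g_{l}|/\kappa=y_{k,l}/\beta$. For $y>0$, the function $\beta\mapsto\beta^{q-2}\min(y/\beta,\beta/y)^{\veps}$ is increasing. Hence
\[
Z\beta^{q}=\beta^{q-2}V\kappa^{2}\lesssim\int_{Q}|g_{l}|^{2}\Ma_{l}^{q-2}\min\Big(\frac{y_{k,l}}{\Ma_{l}},\frac{\Ma_{l}}{y_{k,l}}\Big)^{\veps}.
\]
For fixed $l$, the ratio $V/Z$ is a constant times $\la_{k}^{n-2}$. Since $n\geq3$, the sum over $k$ of the last factor is uniformly bounded. Thus $\sum_{k,Q}Z\beta^{q}\lesssim\Gamma_{l}^{q}$, and Lemma \ref{lem:G} proves \eqref{eq:corner2}.
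\end{proof}

\subsection{Test functions}

Fix a strictly positive $\gamma\in\Sw(\R)$ with $\supp(\wh\gamma)\subseteq[-\frac{1}{10n},\frac{1}{10n}]$. For $\Lambda\geq1$, define $\gamma_{\Lambda}$ by
\[
\wh{\gamma_{\Lambda}}(t):=\Lambda^{1/2}e^{-i(\Lambda-1)t^{2}/2}\wh\gamma(t),
\]
so that $\gamma_{1}=\gamma$. Van der Corput's lemma \cite[Section VIII.1]{Stein93} gives $\|\gamma_{\Lambda}\|_{L^{\infty}}\lesssim1$. By Plancherel's theorem, $\|\gamma_{\Lambda}\|_{L^{2}}^{2}\eqsim\Lambda$ and $\|t\gamma_{\Lambda}\|_{L^{2}}^{2}\lesssim\Lambda^{3}$. So half of the $L^{2}$ mass of $\gamma_{\Lambda}$ lies in $\{|t|\leq C\Lambda\}$, and therefore
\begin{equation}\label{eq:chirp}
\int_{\R}\gamma(t/\Lambda)|\gamma_{\Lambda}(t)|\ud t\gtrsim\Lambda.
\end{equation}
Define
\begin{align*}
f_{R,h,\la}(x)&:=e^{iRx_{1}}\gamma(x_{1}/h)\prod_{j=2}^{n}\gamma(x_{j}/\la)&&(R\geq1,\ h\geq R^{-1},\ \la\geq R^{-1/2}),\\
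g_{L,\mu,\la}(x)&:=e^{i(Lx_{1}+\mu x_{2})}\gamma(Lx_{1})\prod_{j=2}^{n}\gamma_{\mu\la}(\mu x_{j})&&(1\leq\mu\leq L,\ \la\geq\mu^{-1}).
\end{align*}

\begin{lemma}\label{lem:norms}
For $u,v\in\R$ one has
\begin{align}
\|f_{R,h,\la}\|_{u,p}&\eqsim R^{u-s(p)}(h\la^{n-1})^{1/p},\label{eq:fnorm}\\
\|g_{L,\mu,\la}\|_{v,q}&\lesssim L^{v+s(p)}(L^{-1}\la^{n-1})^{1/2}\la^{-d}(L/\mu)^{nd}.\label{eq:gnorm}
\end{align}
\end{lemma}

\begin{proof}
The Fourier support of $f_{R,h,\la}$ meets only $O(1)$ of the sectors in \eqref{eq:discrete}, which gives \eqref{eq:fnorm}.

For $q=2$, \eqref{eq:gnorm} follows from $\|\gamma_{\Lambda}\|_{L^{2}}^{2}\eqsim\Lambda$. By \eqref{eq:discrete} and H\"older's inequality, it remains to treat $q=\infty$. The Fourier transform of $g=g_{L,\mu,\la}$ is
\begin{equation}\label{eq:ghat}
L^{-1}(\la/\mu)^{\frac{n-1}{2}}\,B\Big(\frac{\xi_{1}}{L}-1,\frac{\xi'}{\mu}-e_{2}'\Big)\exp\Big(-\frac{i(\mu\la-1)}{2}\Big|\frac{\xi'}{\mu}-e_{2}'\Big|^{2}\Big),
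\end{equation}
where $B:=\wh\gamma\otimes\dots\otimes\wh\gamma$. Let $2^{l}\eqsim L$ and $\nu\in\Theta_{l}$, and compute $\chi_{\nu}(D)g(x)$ in polar coordinates $\xi=Lt\w$. On the support of the integrand, $t\eqsim1$ and $|\w'|\eqsim\mu/L$. So the amplitude has a bounded derivative in $t$, and the second derivative of the phase in $t$ has size $\mu\la-1$. By van der Corput's lemma, the integral over $t$ is $O((\mu\la)^{-1/2})$. The variable $\w$ ranges over a set of measure $O(L^{-(n-1)/2})$. Hence
\[
\|\chi_{\nu}(D)g\|_{L^{\infty}}\lesssim L^{-1}(\la/\mu)^{\frac{n-1}{2}}L^{\frac{n+1}{2}}(\mu\la)^{-1/2}=(L^{-1}\la^{n-1})^{1/2}\la^{-1/2}(L/\mu)^{n/2},
\]
and \eqref{eq:discrete} completes the proof.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $r>0$, $\delta\in[0,1]$, $p\in[1,\infty]$ and $m,s,\sigma\in\R$. Set $d:=|\frac12-\frac1p|$ and
\[
(u,v):=\begin{cases}(s+\sigma-\delta r,\,-s)&\text{if }p\leq2,\\(-s,\,s+\sigma-\delta r)&\text{if }p>2.\end{cases}
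\]
Then
\[
a(x,D):\HF{s+m+\sigma,p}\to\HF{s,p}
\]
for every $a\in C^{r}_{*}S^{m}_{1,\delta}$ if and only if all of the following conditions hold:
\begin{enumerate}[\upshape(i)]
\item $\sigma\geq nd\max(\delta-\frac12,0)$, with strict inequality if $r=nd$ and $\frac12\leq\delta<1$;
\item $\sigma\geq\frac{nd}{2}-(1-\delta)r$;
\item $v+r>0$;
\item $u+r\geq s(p)$, with strict inequality if $1<p<\infty$;
\item $2(u+r)+v\geq3s(p)$, with strict inequality if $p\in\{1,\infty\}$ and equality holds in \textup{(ii)} or \textup{(iv)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Composing with $\lb D\rb^{-m}$, we may take $m=0$. Let $E_{1},\ldots,E_{4}$ be as in \eqref{eq:E}. Since $u+v=\sigma-\delta r$, conditions (ii)--(v) are exactly the hypotheses of Proposition \ref{prop:bilinear} for the exponent $\min(p,p')$. Also put
\[
\delta':=\max(\delta,\tfrac12),\qquad E_{0}:=\sigma-nd(\delta'-\tfrac12).
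\]

\subsubsection*{Sufficiency: reduction}

Assume (i)--(v). We verify \eqref{eq:form} with $t=s+\sigma$. The multipliers $e^{i2^{-k}z\cdot\eta}\psi_{k}(\eta)$ in Lemma \ref{lem:CM} form dyadic families, with constants that grow polynomially in $z$. So it suffices to consider $a(x,\eta)=\sum_{k}b_{k}(x)\Phi_{k}(\eta)$, where $(\Phi_{k})$ is a dyadic family with $\supp(\Phi_{k})\subseteq\supp(\psi_{k})$, and
\begin{equation}\label{eq:bk}
\|b_{k}\|_{L^{\infty}}\leq1,\qquad\|\psi_{j}(D)b_{k}\|_{L^{\infty}}\leq2^{-r(j-\delta k)}\quad(j,k\geq0).
\end{equation}
Let $f,g\in\Sw_{c}$, and set $\tilde f:=\lb D\rb^{s+\sigma}f$ and $\tilde g:=\lb D\rb^{-s}g$. Then
\begin{equation}\label{eq:expand}
\lb a(x,D)f,g\rb=\sum_{k,l\geq0}2^{-k(s+\sigma)+ls}\lb b_{k}\Phi_{k}'(D)\tilde f,\Phi_{l}''(D)\tilde g\rb,
\end{equation}
for the dyadic families $\Phi_{k}':=2^{k(s+\sigma)}\lb\cdot\rb^{-s-\sigma}\Phi_{k}$ and $\Phi''_{l}:=2^{-ls}\lb\cdot\rb^{s}\psi_{l}$. The sum is finite.

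\subsubsection*{Sufficiency: different frequencies}

If $|k-l|\geq3$, then the product of $\Phi_{k}'(D)\tilde f$ and the conjugate of $\Phi_{l}''(D)\tilde g$ has Fourier support where $|\xi|\eqsim2^{\max(k,l)}$. By \eqref{eq:bk}, the corresponding term in \eqref{eq:expand} is bounded by a multiple of
\[
2^{-k(s+\sigma-\delta r)+ls-r\max(k,l)}\big\|\Phi_{k}'(D)\tilde f\cdot\Phi_{l}''(D)\tilde g\big\|_{L^{1}}.
\]
This bound also holds, trivially, if $|k-l|\leq2$ and $k\leq4$. By Proposition \ref{prop:bilinear}, with the roles of the two functions exchanged if $p>2$, the sum of all these terms is $\lesssim\|\tilde f\|_{0,p}\|\tilde g\|_{0,p'}$.

\subsubsection*{Sufficiency: comparable frequencies}

The remaining terms add up to $\lb T\tilde f,\tilde g\rb$, where
\[
T:=\sum_{k\geq5}2^{-k\sigma}\wt\Phi_{k}(D)\,b_{k}\,\Phi_{k}'(D),\qquad\wt\Phi_{k}:=\sum_{|l-k|\leq2}2^{(l-k)s}\Phi_{l}'',
\]
and we may restrict to finitely many $k$. In $T$ one can replace $b_{k}$ by $\sum_{j=j_{k}}^{k+4}b_{k,j}$, where
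\[
j_{k}:=\lceil\delta'k\rceil,\qquad b_{k,j_{k}}:=\psi_{0}(2^{-j_{k}}D)b_{k},\qquad b_{k,j}:=\psi_{j}(D)b_{k}\quad(j>j_{k}).
\]
The function $b_{k,j}$ has Fourier support in $\{|\xi|\leq K_{k,j}2^{k/2}\}$, for $K_{k,j}:=2^{j+1-k/2}\geq1$. Set $c_{k,j}:=2^{-k\sigma}K_{k,j}^{nd}\|b_{k,j}\|_{L^{\infty}}$. We claim that
\begin{equation}\label{eq:ckj}
C:=\sup_{k}\sum_{j=j_{k}}^{k+4}c_{k,j}\lesssim1.
\end{equation}
Granting this, choose for each $k$ independently the index $j$ with probability $c_{k,j}/C$, and no index with the remaining probability. This exhibits $T/C$ as a convex combination of operators as in Proposition \ref{prop:para}, so $T$ is bounded on $\HF{p}$.

To prove \eqref{eq:ckj}, note that \eqref{eq:bk} gives $c_{k,j_{k}}\lesssim2^{-kE_{0}}\leq1$, and $c_{k,j}\lesssim2^{\ell_{k}(j)}$ for $j>j_{k}$, where
\[
\ell_{k}(j):=-k\sigma+nd(j-\tfrac k2)-r(j-\delta k).
\]
The function $\ell_{k}$ is affine with slope $nd-r$, and
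\[
\ell_{k}(\delta'k)=-k\big(E_{0}+r(\delta'-\delta)\big)\leq0,\qquad\ell_{k}(k)=-kE_{3}\leq0.
\]
So \eqref{eq:ckj} holds if $r\neq nd$, where the series is geometric, and if $\delta=1$, where it has five terms. If $r=nd$ and $\delta<1$, then $E_{0}+r(\delta'-\delta)>0$ by (i). Each of the $O(k)$ terms with $j>j_{k}$ then decays exponentially in $k$. This proves sufficiency.

\subsubsection*{Necessity: setup}

Now assume boundedness for all $a\in C^{r}_{*}S^{0}_{1,\delta}$. Taking $a=1$ and using \eqref{eq:discrete}, we find that $\sigma\geq0$. The left-hand side in Lemma \ref{lem:test} is symmetric in $f$ and $g$. So from here on we may replace $p$ by $\min(p,p')$, set $q:=p'$, and use only that
\begin{equation}\label{eq:product}
\|f\bar g\|_{B^{-r}_{1,1}}\lesssim\|f\|_{u,p}\|g\|_{v,q}\qquad\text{for separated }f,g.
\end{equation}
In all examples below, separation can be read off from the Fourier supports. We call a sequence \emph{lacunary} if consecutive ratios exceed a large fixed constant. If $(\mu_{i})\subseteq[1,\infty)$ is lacunary and $\wh{H_{i}}$ is supported where $|\xi|\eqsim\mu_{i}$, then
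\begin{equation}\label{eq:lac}
\Big\|\sum_{i}H_{i}\Big\|_{B^{-r}_{1,1}}\eqsim\sum_{i}\mu_{i}^{-r}\|H_{i}\|_{L^{1}}.
\end{equation}
Throughout, $J$ is an arbitrarily large integer and $R$ is large depending on $J$.

\subsubsection*{Conditions \textup{(i)} and \textup{(ii)}}

Let $f:=f_{R,1/R,R^{-1/2}}$ and $V:=R^{-(n+1)/2}$. For $R^{\delta'}\leq\mu\leq R$, let $g_{\mu}:=g_{R,\mu,R^{-1/2}}$. The second frequency coordinates of $f$ and $g_{\mu}$ differ by at least $\mu/2$, so these functions are separated. By Lemma \ref{lem:norms},
\begin{equation}\label{eq:fgmu}
\|f\|_{u,p}\|g_{\mu}\|_{v,q}\lesssim R^{\sigma-\delta r}(R^{1/2}/\mu)^{nd}\,V.
\end{equation}
The function $H_{\mu}(x'):=\int_{\R}f\bar g_{\mu}\,\ud x_{1}$ has Fourier support where $|\xi'|\eqsim\mu$, and $\|H_{\mu}\|_{L^{1}}\gtrsim V$ by \eqref{eq:chirp}. Integration in $x_{1}$ maps $B^{-r}_{1,1}(\Rn)$ boundedly to $B^{-r}_{1,1}(\R^{n-1})$, because it turns $\psi_{j}(D)$ into $\psi_{j}(0,D')$. So \eqref{eq:product} yields
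\[
\mu^{-r}\lesssim R^{\sigma-\delta r}(R^{1/2}/\mu)^{nd}.
\]
The choice $\mu=R$ proves (ii). For $\delta\geq\frac12$, the choice $\mu=R^{\delta}$ proves $E_{0}\geq0$.

Suppose that $\frac12\leq\delta<1$, $r=nd$ and $E_{0}=0$. Then the right-hand side of \eqref{eq:fgmu} equals $\mu^{-r}V$. Take lacunary $\mu_{1},\ldots,\mu_{J}\in[R^{\delta},R]$ and $g:=\sum_{i}\mu_{i}^{r}g_{\mu_{i}}$. The Fourier support of $g_{\mu_{i}}$ lies at an angle $\eqsim\mu_{i}/R\geq R^{-1/2}$ from $e_{1}$, so each sector in \eqref{eq:discrete} meets $O(1)$ of these supports. Hence $\|f\|_{u,p}\|g\|_{v,q}\lesssim J^{1/q}V$. But $\|f\bar g\|_{B^{-r}_{1,1}}\gtrsim JV$, by \eqref{eq:lac} on $\R^{n-1}$. This contradiction proves (i).

\subsubsection*{Condition \textup{(iii)}}

Let $f:=f_{1,1,1}$. For large $L=2^{l}$ and signs $\veps_{\nu}$, set
\[
g_{L}(x):=L^{-v-\frac{n-1}{4}}\prod_{j=1}^{n}\gamma(x_{j})\sum_{\nu\in\Theta_{l}}\veps_{\nu}e^{iL\nu\cdot x}.
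\]
By \eqref{eq:discrete}, $\|g_{L}\|_{v,q}\lesssim1$ for all choices of signs. By Khintchine's inequality, $\|fg_{L}\|_{L^{1}}\gtrsim L^{-v}$ for some choice. Sum over lacunary $L_{1},\ldots,L_{J}$. Then \eqref{eq:product}, \eqref{eq:lac} and Lemma \ref{lem:basic}\,\eqref{it:Besov} give $\sum_{i=1}^{J}L_{i}^{-v-r}\lesssim J^{1/2}$. Hence $v+r>0$.

\subsubsection*{Condition \textup{(iv)} and the inequality in \textup{(v)}}

For $1\leq L\leq R^{1/2}$, take $f:=f_{R,1/L,1/L}$ and $g:=g_{L,L,1/L}$. Then $\|f\bar g\|_{B^{-r}_{1,1}}\eqsim R^{-r}L^{-n}$, and Lemma \ref{lem:norms} gives
\begin{equation}\label{eq:bump}
\|f\|_{u,p}\eqsim R^{u-s(p)}L^{-n/p},\qquad\|g\|_{v,q}\lesssim L^{v-s(p)-n/q}.
\end{equation}
So $1\lesssim R^{E_{1}}L^{v-s(p)}$. The choices $L=1$ and $L=R^{1/2}$ show that $E_{1}\geq0$ and $E_{2}\geq0$.

If $E_{1}=0$, take $g:=g_{1,1,1}$ and $f:=\sum_{i=1}^{J}R_{i}^{r}f_{R_{i},1,1}$, with $(R_{i})$ lacunary. Then \eqref{eq:product}, \eqref{eq:lac} and Lemma \ref{lem:basic}\,\eqref{it:Besov} give $J\lesssim J^{1/p}$, which forces $p=1$. This proves (iv).

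\subsubsection*{The strict inequality in \textup{(v)}}

Let $p=1$ and $E_{2}=0$, and put $f:=f_{R,1/R,R^{-1/2}}$. If $f$ and $g$ are separated and $f\bar g$ has Fourier support where $|\xi|\eqsim R$, then \eqref{eq:product} and \eqref{eq:fnorm} give
\begin{equation}\label{eq:p1}
\|fg\|_{L^{1}}\lesssim R^{E_{1}}\|f\|_{L^{1}}\|g\|_{v,\infty}.
\end{equation}

Suppose first that $E_{1}=0$, so that $v=s(1)$. Let $g:=\sum_{l=1}^{J}g_{2^{l},2^{l},2^{-l}}$. Then $\|g\|_{v,\infty}\lesssim J^{1/2}$ by \eqref{eq:bump} and Lemma \ref{lem:basic}\,\eqref{it:Besov}, while $g(0)=J\gamma(0)^{n}$. Letting $R\to\infty$ in \eqref{eq:p1}, we obtain $J\lesssim J^{1/2}$, a contradiction.

Finally, suppose that $E_{3}=0$. Then $E_{1}=\frac{n-2}{4}$ and $v=\frac{3-n}{4}$. For $1\leq i\leq J$, set
\[
\Lambda_{i}:=2^{4^{i}},\qquad L_{i}:=\Lambda_{i}R^{1/2}\leq R,\qquad g_{i}:=g_{L_{i},L_{i},R^{-1/2}}.
\]
By \eqref{eq:chirp}, $\|fg_{i}\|_{L^{1}}\gtrsim\|f\|_{L^{1}}$. By the inequalities of Khintchine and Minkowski, there are signs such that $g:=\sum_{i}\veps_{i}g_{i}$ satisfies $\|fg\|_{L^{1}}\gtrsim J^{1/2}\|f\|_{L^{1}}$. This contradicts \eqref{eq:p1} if we show that $R^{E_{1}}\|g\|_{v,\infty}\lesssim1$.

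Put $G_{i}:=R^{E_{1}}\lb D\rb^{v}g_{i}$. By Proposition \ref{prop:mol}, it suffices to prove that $\sum_{i}|\lb H,G_{i}\rb|\lesssim1$ for each molecule $H$ of scale $\tau\leq\tau_{0}$. Let $i_{0}$ be the first index with a nonzero term. That term is $O(1)$, because $\|G_{i}\|_{0,\infty}\lesssim1$ by \eqref{eq:gnorm}. The Fourier supports show that $\tau L_{i_{0}}\gtrsim1$. Hence, for $i>i_{0}$,
\[
\tau L_{i}\gtrsim\Lambda_{i}/\Lambda_{i-1}=\Lambda_{i}^{3/4}.
\]
By \eqref{eq:ghat}, $|\wh{G_{i}}|\lesssim R^{-1/4}L_{i}^{(1-3n)/4}$, and $\supp(\wh H)\cap\supp(\wh{G_{i}})$ has measure $O(L_{i}^{n}\tau^{(n-1)/2})$. Since $\|H\|_{L^{2}}\leq\tau^{-n/2}$, we conclude that
\[
|\lb H,G_{i}\rb|\lesssim\tau^{-\frac{n+1}{4}}L_{i}^{\frac{1-n}{4}}R^{-\frac14}=(\tau L_{i})^{-\frac{n+1}{4}}\Lambda_{i}^{1/2}\lesssim\Lambda_{i}^{-1/16}\qquad(i>i_{0}).
\]
This is summable, and the proof is complete.
\end{proof}

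\begin{corollary}\label{cor:mult}
Let $r>0$, $p\in[1,\infty]$ and $s,\sigma\in\R$. Multiplication by every $b\in C^{r}_{*}(\Rn)$ maps $\HF{s+\sigma,p}$ to $\HF{s,p}$ if and only if conditions \textup{(i)--(v)} of Theorem \ref{thm:main} hold with $\delta=0$. In particular, for $1<p\leq2$, all such multiplications are bounded on $\HF{s,p}$, or equivalently on $\HF{-s,p'}$, if and only if
\[
r\geq\frac{nd(p)}{2},\qquad s(p)-r<s<r\qquad\text{and}\qquad s\geq3s(p)-2r.
\]
\end{corollary}

\begin{proof}
Sufficiency holds because $C^{r}_{*}(\Rn)\subseteq C^{r}_{*}S^{0}_{1,0}$. The proof of necessity used only the symbol $a=1$ and Lemma \ref{lem:test}, and for $\delta=0$ that lemma involves only multiplication operators.
\end{proof}

\begin{remark}
Let $\delta=\frac12$. The conditions \eqref{eq:old} imply (i), and they give $E_{1},E_{4}>0$ and $E_{3}>\frac{n-2}{2}d$. Then $E_{2}>0$ by \eqref{eq:Erel}. So Theorem \ref{thm:main} contains the results for $C^{r}_{*}S^{m}_{1,1/2}$ symbols from \cite{Ro22,LiRoSo25a} that were recalled in the introduction.

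Those articles also reach endpoints of the Sobolev interval for smaller classes of symbols, with $\BMO$-type regularity. We have not studied these classes, nor the spaces with $p<1$ from \cite{LiRoSo25b}. However, for $\sigma$ as in \eqref{eq:old}, Theorem \ref{thm:main} shows that additional regularity is superfluous at $s=r-s(p)$ if $p<2$ or $p=\infty$, and that it cannot be dropped if $2\leq p<\infty$.
\end{remark}

\begin{remark}
For wave equations with $C^{1,1}$ coefficients, the rough term in \cite{HaRo23} has a symbol in $C^{2}_{*}S^{m}_{1,1/2}$ and must be estimated with $\sigma=0$. This is the source of the restriction $(n-1)d(p)<1$ in that article. By Theorem \ref{thm:intro}, such an estimate holds, for an interval of $s$, whenever $nd(p)<2$. This includes all $1<p<\infty$ if $n\leq4$. We do not work out the consequences for well-posedness here.
\end{remark}

\end{document}
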